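\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{\!\!}

\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\tor{{\rm tor}}
\def\blanc{\,\cdot\,}
\def\abs{|\cdot|}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\title{Hecke operators for elliptic function fields via pencils of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

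\begin{abstract}
Lorscheid determined the graphs of the unramified Hecke operators of degree $1$ for $\PGL_2$ over an elliptic function field. We give a short proof of his theorem. One application of the snake lemma matches the neighbours of a stable bundle of odd degree with the divisors in a pencil of degree $2$. This yields the weights of the edges and also the list of vertices, so that no classification of vector bundles is assumed.

As an application, we show that the space of unramified toroidal automorphic forms of an elliptic function field always has dimension $1$. This includes the case of even $q$ and class number $q+1$, which Lorscheid left open.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $X$ be an elliptic curve over $\FF_q$ with function field $F$ and class number $h$. An unramified automorphic form for $\PGL_2$ over $F$ is a function on the set of $\PP^1$-bundles on $X$, and the Hecke operator $\Phi_x$ at a place $x$ is the adjacency operator of a weighted graph $\cG_x$ on this set. The main theorem of Lorscheid's paper \cite{Lor-ell} describes $\cG_x$ for every place $x$ of degree $1$: its Theorem 3.1 lists the edges and their weights, and its Theorem 2.4 completes the list of vertices. The purpose of this paper is a simpler proof of this description.

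We begin with what is in the literature. Takahashi (\cite{Takahashi}) finds a fundamental domain in the Bruhat-Tits tree by matrix calculations, which gives $\cG_x$ if $h$ is odd. Lorscheid takes the vertices from Atiyah's classification over $\overline\FF_q$ (\cite{Atiyah}) and Galois descent. He finds the edges with the reduction theory of \cite{Lor-graphs}. The hard case is that of the stable bundles of odd degree. Their neighbours are obtained by reversing all other edges, and the weights require a multiplicity one lemma and a study of the twists by $2$-torsion line bundles. Alvarenga (\cite{Alvarenga}) recovers the graphs from an algorithm for arbitrary rank, which rests on the structure of the elliptic Hall algebra. Over $\CC$, Boozer (\cite{Boozer}) starts from Atiyah's list and computes all Hecke modifications in explicit trivialisations. For a survey, see \cite{AKM}.

Our proof treats the hard case first, and directly. Let $\cL$ be a line bundle of degree $3$. The kernel $\cM$ of $\Gamma(\cL)\otimes\cO\to\cL$ is stable of odd degree, and its fibre at $x$ is $\Gamma(\cL(-x))$. So the lines in this fibre are the divisors $Z$ of the pencil $|\cL(-x)|$. By the snake lemma, the neighbour of $\cM$ in the direction $Z$ is, up to a twist, the kernel of $\Gamma(\cO_Z)\otimes\cO\to\cO_Z$. This kernel can be recognised at sight, and the weights become numbers of divisors. Every stable bundle of even degree is such a neighbour, so the classification of the vertices follows too. Apart from generalities on coherent sheaves, we use only the Riemann-Roch and Krull-Schmidt theorems.

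The tools are not new. Kernels of evaluation maps go back, in dual form, to Atiyah. They are the twist functors of Seidel and Thomas (\cite{Seidel-Thomas}), and thus instances of the Fourier-Mukai transforms by which Atiyah's theorem can be proved (cf.\ \cite{Hein-Ploog}). Semistable bundles are attached to the divisors of a linear system by Friedman, Morgan and Witten (\cite{FMW}). The pencil $|2x|$ is visible in Takahashi's fundamental domain, and Boozer identifies lines of Hecke modifications with the moduli space $\PP^1$ of semistable bundles. What we add is the observation that a single diagram proves the whole difficult part of the theorem over the ground field.

The text has two parts. Part \ref{part_graphs} is the proof of the main theorem. Section \ref{section_reminder} fixes the notation, section \ref{section_vertices} contains the diagram and the list of vertices, and section \ref{section_edges} reads off the edges. Part \ref{part_applications} returns to the final application in \cite{Lor-ell}, by which the space of toroidal automorphic forms has dimension $1$, except possibly if $q$ is even and $h=q+1$. We exclude cusp forms in section \ref{section_cusp}, and we show in section \ref{section_toroidal} that the exception never occurs. As in \cite{Lor-ell}, this last step quotes the general theory of Eisenstein series.

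\part{The graphs of the Hecke operators}
\label{part_graphs}

\section{Reminder on modifications}
\label{section_reminder}

\begin{pg}\label{notation}
Let $X$ be a smooth projective geometrically irreducible curve of genus $1$ over $\FF_q$, with structure sheaf $\cO$, and fix a place $x$ of degree $1$. We write $\Cl X$ for the divisor class group, $\Cl^dX$ for the classes of degree $d$ and $h_2$ for the order of $(\Cl^0X)[2]$. For an effective divisor $Z$, put $\cO_Z=\cO/\cO(-Z)$.

By Riemann-Roch, $\dim\Gamma(\cM)-\dim H^1(\cM)=\deg\cM$ for every vector bundle $\cM$, and $H^1(\cO(D))=0$ for every class $D\neq0$ of degree $\geq0$. In particular, $X(\FF_q)=\Cl^1X$, and a line bundle is generated by its sections if and only if it is trivial or of degree $\geq2$.

Let $p:X'\to X$ be the extension of constants to $\FF_{q^2}$ and $\sigma$ its involution. We regard $\Cl X$ as a subgroup of $\Cl X'$. It contains $D+\sigma D$ for every $D\in\Cl X'$.
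\end{pg}

\begin{pg}\label{modifications}
A \emph{vertex} is the class $[\cM]$ of a rank $2$ bundle $\cM$ up to twists by line bundles. A \emph{modification} of $\cM$ at a place $y$ is a subsheaf $\cM'$ with $\cM/\cM'\simeq\cO_y$. The edges of $\cG_y$ with origin $[\cM]$ are recorded by the formal sum
\[ \cU_y([\cM]) \ = \ \sum\,[\cM'] \]
over all modifications of $\cM$ at $y$. The vertices that occur are the \emph{neighbours} of $[\cM]$, and their coefficients are the \emph{weights} of the edges.

In Part \ref{part_graphs}, all modifications are taken at $x$. They are the inverse images $\cM_\ell$ of the $q+1$ lines $\ell$ in the fibre $\cM|_x=\cM/\cM(-x)$, and they have determinant $(\det\cM)(-x)$. Modifications can be reversed: if $\cM$ is a modification of $\cN$, then $\cN(-x)\subset\cM$, and
\begin{equation}\label{reverse}\tag{$*$}
 \cN(-x)=\cM_\ell\qquad\text{for the line}\qquad \ell=\ker\bigl(\cM|_x\to\cN|_x\bigr).
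\end{equation}
\end{pg}

\begin{pg}\label{stable}
A rank $2$ bundle $\cM$ is \emph{stable} if all its invertible subsheaves have degree less than $\frac12\deg\cM$. If $\cM$ is stable of even degree $2d$, then every modification of $\cM$ is stable, since it has degree $2d-1$ and its invertible subsheaves have degree at most $d-1$.
\end{pg}

\section{Vertices}
\label{section_vertices}

\noindent
We introduce the vertices $c_D$, $s_0$, $s_y$ and $t_D$, with the names that they have in \cite{Lor-ell}. Then we compute the neighbours of $s_y$ and conclude that there are no other vertices.

\begin{pg}\label{extensions}
We say that an extension $0\to\cL\to\cM\to\cQ\to0$ of line bundles has \emph{type} $D$ if $\cL\otimes\cQ^{-1}\simeq\cO(D)$. Such extensions are classified by $H^1(\cO(D))$. The split one defines a vertex $c_D$. By Krull-Schmidt, $c_D=c_{D'}$ if and only if $D'=\pm D$.

Let $\deg D\geq-1$. Then $H^1(\cO(D))$ is zero unless $D=0$ or $D=-y$ with $y\in X(\FF_q)$, and in these cases it has dimension $1$. So the non-split extensions of type $0$ define a single vertex $s_0$, and those of type $-y$ a single vertex $s_y$.

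The vertex $s_0$ differs from all $c_D$. Indeed, if an extension of $\cO$ by $\cO$ is a sum of two line bundles, then both have degree $0$. One of them maps isomorphically onto the quotient, and the extension splits.
\end{pg}

\begin{lemma}\label{odd}
A rank $2$ bundle $\cM$ represents $s_y$ if and only if it is stable and $\det\cM\equiv y\pmod{2\Cl X}$.
\end{lemma}

\begin{proof}
A non-split extension $0\to\cO\to\cM\to\cO(y)\to0$ has determinant $y$. It is stable, because an invertible subsheaf of positive degree would map isomorphically onto $\cO(y)$. Conversely, let $\cM$ be stable and, after a twist, $\det\cM=y$. By Riemann-Roch, $\cM$ has a non-zero section. By stability, this section has no zeros, and the resulting extension of $\cO(y)$ by $\cO$ does not split.
\end{proof}

\begin{pg}\label{traces}
For $D\in\Cl X'$, let $t_D=[p_*\cO(D)]$. The pull-back of $p_*\cO(D)$ to $X'$ is $\cO(D)\oplus\cO(\sigma D)$, so its determinant is $D+\sigma D$. Since $\sigma D\equiv-D\pmod{\Cl X}$, we have $t_D=t_{D'}$ if and only if $D'\equiv\pm D\pmod{\Cl X}$: use the projection formula for ``if'' and Krull-Schmidt on $X'$ for ``only if''. In particular, we can always take $D$ of degree $0$.

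If $D\in\Cl^0X$, then $t_D=c_0$. If $D\in\Cl^0X'-\Cl^0X$, then $t_D$ is stable, because $\Hom(\cL,p_*\cO(D))=\Hom(p^*\cL,\cO(D))=0$ for every line bundle $\cL$ on $X$ of degree $\geq0$.
\end{pg}

For an effective divisor $Z$ of degree $2$, we define the rank $2$ bundle
\[ \cN_Z \ = \ \ker\bigl(\Gamma(\cO_Z)\otimes\cO\longrightarrow\cO_Z\bigr). \]

\begin{lemma}\label{N_Z}
We have
\[ [\cN_Z] \ = \ \begin{cases}
 c_{z-z'} & \text{if $Z=z+z'$ with distinct $z,z'\in X(\FF_q)$,}\\
 t_z & \text{if $Z$ is a place of degree $2$ and $z\in X'$ lies over $Z$,}\\
 s_0 & \text{if $Z=2z$ with $z\in X(\FF_q)$.}
 \end{cases} \]
\end{lemma}

\begin{proof}
In the first case, $\cN_Z=\cO(-z)\oplus\cO(-z')$. In the second case, $\Gamma(\cO_Z)\simeq\FF_{q^2}$ and the defining map is the direct image of $\cO_{X'}\to\cO_z$, so $\cN_Z\simeq p_*\cO(-z)$. In the third case, the sequence $0\to\cO_z\to\cO_Z\to\cO_z\to0$ exhibits $\cN_Z$ as an extension of $\cO(-z)$ by $\cO(-z)$. Every map $\cO(-z)\to\cO$ vanishes at $z$. So if this extension were split, then $\cN_Z\to\cO^2$ would vanish at $z$, and the fibre of its cokernel $\cO_Z$ would have dimension $2$ instead of $1$.
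\end{proof}

The key to the paper is the following formula.

\begin{prop}\label{pencil}
For every $y\in X(\FF_q)$,
\[ \cU_x(s_y) \ = \ \sum_{Z\in|x+y|}[\cN_Z]. \]
\end{prop}

\begin{proof}
Let $\cL=\cO(2x+y)$ and let $\cM$ be the kernel of the surjection $\Gamma(\cL)\otimes\cO\to\cL$. Then $\cM$ has rank $2$, determinant $-2x-y$ and no non-zero sections. The dual of a line subbundle of $\cM$ is a quotient of a trivial bundle, and it is non-trivial, so it has degree $\geq2$. Thus $\cM$ is stable and represents $s_y$ by Lemma \ref{odd}. Its fibre at $x$ is $\Gamma(\cL(-x))$. The lines in this fibre are the subspaces $\ell_Z=\Gamma(\cL(-x-Z))$, one for each $Z\in|x+y|$.

Fix $Z$. Since $\cL(-Z)\simeq\cO(x)$, we have $\Gamma(\cL(-Z))=\ell_Z$ and $H^1(\cL(-Z))=0$. So the evaluation maps form a commutative diagram with exact rows
\[ \xymatrix{
 0\ar[r] & \ell_Z\otimes\cO\ar[r]\ar[d] & \Gamma(\cL)\otimes\cO\ar[r]\ar[d] & \Gamma(\cL|_Z)\otimes\cO\ar[r]\ar[d] & 0\\
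 0\ar[r] & \cL(-Z)\ar[r] & \cL\ar[r] & \cL|_Z\ar[r] & 0. } \]
The left vertical map is injective with cokernel $\cO_x$. The middle one is surjective with kernel $\cM$. The right one has kernel $\cN_Z$, because $\cL|_Z\simeq\cO_Z$. The snake lemma yields an exact sequence
\[ 0\longrightarrow\cM\longrightarrow\cN_Z\longrightarrow\cO_x\longrightarrow0. \]
The line $\ker(\cM|_x\to\cN_Z|_x)$ lies in the kernel $\ell_Z$ of $\Gamma(\cL)\to\Gamma(\cL|_Z)$, hence it equals $\ell_Z$. By \eqref{reverse}, we obtain $\cM_{\ell_Z}\simeq\cN_Z(-x)$.
\end{proof}

\begin{thm}\label{vertices}
Every vertex is of exactly one of the forms
\[ c_D\ \ (D\in\Cl X),\qquad s_0,\qquad s_y\ \ (y\in\Cl^1X),\qquad t_D\ \ (D\in\Cl^0X'-\Cl^0X). \]
The only repetitions are $c_D=c_{-D}$, $s_y=s_{y'}$ for $y-y'\in2\Cl^0X$, and $t_D=t_{D'}$ for $D'\equiv\pm D\pmod{\Cl X}$.
\end{thm}

\begin{proof}
A bundle that is not stable is an extension of a type $D$ with $\deg D\geq0$, so it represents $c_D$ or $s_0$. A stable bundle of odd degree represents some $s_y$. A stable bundle of even degree has a neighbour $s_y$ by paragraph \ref{stable}, so it is a neighbour of $s_y$ by \eqref{reverse}. By Proposition \ref{pencil} and Lemma \ref{N_Z}, the stable neighbours of $s_y$ are of the form $t_D$. The remaining claims were shown in \ref{extensions}--\ref{traces}.
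\end{proof}

Since non-split extensions stay non-split over larger constant fields, $s_0$ and the $s_y$ are precisely the geometrically indecomposable vertices. This is \cite[Thm.\ 2.4]{Lor-ell}.

\section{Edges}
\label{section_edges}

\noindent
We can now prove the main theorem. It comprises \cite[Thm.\ 3.1]{Lor-ell} and, in formula (3), the edges along the cusps.

\begin{thm}\label{edges}
The edges of $\cG_x$ are given by the following formulas, in which $y,z\in X(\FF_q)$.
\begin{align*}
 \cU_x(c_0) &= (q+1)\,c_x, \tag{1}\\
 \cU_x(c_x) &= c_{2x}+c_0+(q-1)\,s_0, \tag{2}\\
 \cU_x(c_D) &= c_{D+x}+q\,c_{D-x} && \text{if $\deg D\geq1$, $D\neq x$,} \tag{3}\\
 \cU_x(c_{y-x}) &= c_y+c_{2x-y}+(q-1)\,s_y && \text{if $y\neq x$,} \tag{4}\\
 \cU_x(s_0) &= c_x+q\,s_x, \tag{5}\\
 \cU_x(t_D) &= (q+1)\,s_{x+D+\sigma D} && \text{if $D\in\Cl^0X'-\Cl^0X$.} \tag{6}
\end{align*}
In \textup{(4)}, $c_y=c_{2x-y}$ if and only if $2(y-x)=0$. The neighbours of $s_y$ are the following, where all congruences are modulo $2\Cl^0X$.
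\begin{enumerate}
 \item[(a)] The vertex $s_0$ if $y\equiv x$. Its weight is $h_2$.
 \item[(b)] The vertices $c_{z-x}$ with $z\neq x$ and $y\equiv z$. The weight is $h_2/2$ if $2(z-x)=0$, and $h_2$ otherwise.
 \item[(c)] The vertices $t_D$ with $D\in\Cl^0X'-\Cl^0X$ and $y\equiv x+D+\sigma D$. The weight is $h_2/2$ if $2D\in\Cl^0X$, and $h_2$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
For (1)--(5), we use the usual rule for elementary transformations. Let $0\to\cL\to\cM\to\cQ\to0$ be of type $D$. If $\ell=\cL|_x$, then $\cM_\ell$ is an extension of $\cQ(-x)$ by $\cL$, of type $D+x$. For every other $\ell$, it is an extension of $\cQ$ by $\cL(-x)$, of type $D-x$, whose splittings are the splittings $\cQ\to\cM$ with fibre $\ell$ at $x$.

This gives (5) at once, since there are no splittings in that case. Formula (1) holds since every $\ell$ is the fibre of a direct summand of $\cO^2$. For (2)--(4), let $\cM=\cO(D)\oplus\cO$, where $D=x$ in (2) and $D=y-x$ in (4). The fibres of the two summands give $c_{D+x}$ and $c_{D-x}$. The other $q-1$ lines give extensions of type $D-x$. In (3), these split because $H^1(\cO(D-x))=0$. In (2) and (4), they do not split: the splittings of $\cM$ are the graphs of the sections of $\cO(D)$, and all these sections vanish at $x$. So we obtain $s_0$ and $s_{2x-y}=s_y$, respectively.

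The modifications of $p_*\cO(D)$ are stable by paragraph \ref{stable} and have determinant $D+\sigma D-x$. Thus (6) follows from Lemma \ref{odd}.

By Proposition \ref{pencil}, it remains to count the divisors $Z\in|x+y|$ for which $[\cN_Z]$ is a given vertex. We use Lemma \ref{N_Z} and the fact that for $C\in\Cl^2X$, the equation $2w=C$ has $h_2$ solutions $w\in\Cl^1X$ if $C\in2\Cl X$, and none otherwise.
\begin{enumerate}
 \item[(a)] The vertex $s_0$ comes from the divisors $2w$ with $2w=x+y$ in $\Cl X$.
 \item[(b)] The vertex $c_D$ with $D=z-x\neq0$ comes from the pairs of points $\{w,w+D\}$ with $2w=x+y-D$. Each pair arises from two solutions $w$ if $2D=0$, and from one otherwise.
 \item[(c)] The vertex $t_D$ comes from the pairs of conjugate points $\{w+D,w+\sigma D\}$ of $X'$ with $2w=x+y-D-\sigma D$. Each pair arises from two solutions $w$ if $\sigma D\equiv D\pmod{\Cl X}$, that is, if $2D\in\Cl X$, and from one otherwise.
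\end{enumerate}
The three equations are solvable exactly under the congruences in the theorem.
\end{proof}

\begin{eg}
Let $X$ be given by a Weierstrass equation in $u$ and $v$, with $x$ at infinity. The pencil $|2x|$ consists of $2x$ and the divisors $u=b$ for $b\in\FF_q$. So $\cU_x(s_x)$ is the sum of $s_0$ and one vertex for each $b$, which is of the form $t_D$, $s_0$ or $c_D$ according as there are $0$, $1$ or $2$ rational points with $u=b$. Over $\FF_3$, we find $\cU_x(s_x)=4s_0$ for $v^2=u^3+2u$, and a sum of the form $2s_0+c_D+t_{D'}$ for $v^2=u^3+u+2$. These are the curves $X_6$ and $X_5$ of \cite[section 4]{Lor-ell}.
\end{eg}

\part{Application to toroidal automorphic forms}
\label{part_applications}

\section{Toroidal cusp forms}
\label{section_cusp}

\noindent
In this section, we show that there are no toroidal cusp forms. The argument is that of \cite[Prop.\ 6.4 and Thm.\ 7.2]{Lor-ell}, and the use of places of degree $2$ goes back to \cite{CL}. The bundles $\cN_Z$ make the computation at these places immediate.

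\begin{pg}
For a place $y$, the Hecke operator $\Phi_y$ acts on complex valued functions on the vertices by $\Phi_y(f)(v)=f(\cU_y(v))$, where $f$ is extended linearly. Let $\cH$ be the algebra generated by the $\Phi_y$. The space $\cA$ of (unramified) \emph{automorphic forms} consists of the functions $f$ for which $\cH f$ has finite dimension. Such an $f$ is a \emph{cusp form} if, for every $D\in\Cl X$, its values on the extensions in $H^1(\cO(D))$ add up to $0$. The cusp forms form an $\cH$-invariant subspace $\cA_0$.

A separable quadratic field extension $K/F$ defines a non-split torus $S$ in $\PGL_2$. Following Zagier (\cite{Zagier}), we call $f\in\cA$, viewed as a function on $\PGL_2(\mathbb A)$, \emph{$K$-toroidal} if
\[ \int_{S(F)\backslash S(\mathbb A)}f(tg)\,dt \ = \ 0\qquad\text{for all $g\in\PGL_2(\mathbb A)$.} \]
These forms constitute an $\cH$-invariant subspace. The space $\cA_\tor$ of \emph{toroidal} forms is the intersection of these subspaces over all $K$. For the function field $F'$ of $X'$, embedded by means of an $\FF_q$-basis of $\FF_{q^2}$, the integral at $g=1$ is a non-zero multiple of $\sum_{D\in\Cl X'/\Cl X}f(t_D)$.
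\end{pg}

\begin{prop}\label{no_cusp}
Every $F'$-toroidal cusp form is zero.
\end{prop}

\begin{proof}
Let $f$ be such a form. The cusp conditions for $\deg D\geq-1$ say that $f$ vanishes at all $s_y$ and all $c_D$ with $D\neq0$, and that $f(c_0)+(q-1)f(s_0)=0$. The cusp form $\Phi_x(f)$ also vanishes at all $s_y$. If we sum Proposition \ref{pencil} over $y\in X(\FF_q)$, then every effective divisor of degree $2$ occurs once. Each class in $\Cl X'/\Cl X$ contains $h$ rational points of $X'$, and each place of degree $2$ lies under two of these points. Therefore
\[ 0 \ = \ h\,f(s_0)+\frac h2\sum_{0\neq D\in\Cl X'/\Cl X}f(t_D) \ = \ h\,f(s_0)-\frac h2\,f(c_0), \]
where the second equality holds because $f$ is $F'$-toroidal and $t_0=c_0$. The two relations force $f(c_0)=f(s_0)=0$.

Let $Z$ be a place of degree $2$. The modifications of $\cO^2$ at $Z$ are the kernels of the maps $(\alpha,\beta):\cO^2\to\cO_Z$ with $[\alpha:\beta]\in\PP^1(\FF_{q^2})$. The kernel is $\cO\oplus\cO(-Z)$ if $\alpha$ and $\beta$ are linearly dependent over $\FF_q$, and $\cN_Z$ otherwise. Since $\Phi_Z(f)$ is again an $F'$-toroidal cusp form,
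\[ 0 \ = \ \Phi_Z(f)(c_0) \ = \ (q+1)f(c_Z)+(q^2-q)f([\cN_Z]) \ = \ (q^2-q)f([\cN_Z]). \]
Every stable $t_D$ is of the form $[\cN_Z]$, so $f=0$ by Theorem \ref{vertices}.
\end{proof}

\section{The space of toroidal automorphic forms}
\label{section_toroidal}

\begin{pg}\label{eisenstein}
Let $\chi$ be a quasi-character of $\Cl X$, and put $|D|=q^{-\deg D}$. We write $E(\blanc,\chi)$ for the unramified Eisenstein series, normalised as in \cite{Lor-tor}, and $E^{(n)}(\blanc,\chi)$ for the $n$-th derivative of $E(\blanc,\chi\abs^s)$ at $s=0$. Let $\chi_K$ be the quadratic Hecke character of $K/F$. We quote the spectral decomposition (\cite{Li}; see also \cite[section 11]{Lor-tor}) and the formula of Hecke and Zagier (\cite{Zagier}; see also \cite[Thms.\ 4.3 and 6.2]{Lor-tor}). They hold in every genus, and we need them in the following form.
\begin{enumerate}
 \item[(E1)] The space $\cA$ is the direct sum of $\cA_0$ and of generalised $\cH$-eigenspaces $\cA(\chi)$, one for each pair $\{\chi,\chi^{-1}\}$. Every $\cH$-invariant subspace is the sum of its intersections with these summands.
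 \item[(E2)] If $\chi=\omega\abs^{\pm1/2}$ with $\omega^2=1$, then every non-zero $\cH$-invariant subspace of $\cA(\chi)$ contains $\omega\circ\det$.
 \item[(E3)] For all other $\chi$, the $K$-toroidal forms in $\cA(\chi)$ are spanned by those $E^{(n)}(\blanc,\chi)$ for which $n$ is less than the order of $L(\chi,s)L(\chi\chi_K,s)$ at $s=1/2$. We have $E(\blanc,\chi)\neq0$, and if $\chi^2=1$, then $E^{(1)}(\blanc,\chi)\in\CC\,E(\blanc,\chi)$.
\end{enumerate}
Put $T=q^{-s}$. In genus $1$, the numerator of $\zeta_F(s)$ is $1+(h-q-1)T+qT^2$. If $\chi$ is non-trivial on $\Cl^0X$, then $L(\chi,s)=1$. If the conductor of $\chi_K$ has degree $2$, then $L(\chi_K,s)=1+b_KT+qT^2$, where $b_K$ is the sum of $\chi_K(z)$ over the unramified $z\in X(\FF_q)$. A twist by $\chi_{F'}$ replaces $T$ by $-T$.
\end{pg}

In odd characteristic, the next lemma follows from \cite[section 8]{Lor-tor}. For the three curves with $h=1$, a double cover of genus $2$ serves the same purpose in \cite{CL}. The new point is the final average over Artin-Schreier covers.

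\begin{lemma}\label{nonvanishing}
For every $s\in\CC$, there is a separable quadratic field extension $K/F$ such that $L(\chi_K,\blanc)$ has no zero at $s$.
\end{lemma}

\begin{proof}
Assume that $L(\chi_K,s)=0$ for all $K$. Then no quadratic character of $\Cl X$ is non-trivial on $\Cl^0X$. So $h$ is odd, and $F'$ is the only unramified quadratic extension of $F$. Choose a non-constant $u\in\Gamma(\cO(2x))$. Its pole divisor is $2x$, and its zero divisor $Z$ is reduced because $h$ is odd.

If $q$ is odd, then $K=F(\sqrt u)$ has conductor $Z$. If $q$ is even and $c\in\FF_q^\times$, define $K=K_c$ by $w^2+w=cu$. We cannot write $cu$ as $g^2+g$ plus a constant with $g\in F$, since $g$ would have a single simple pole. So $K_c$ is a field other than $F'$. Hence it is ramified, which is possible only at $x$. Adding a suitable constant multiple of the inverse of a uniformiser at $x$ to $w$ removes the double pole, so the conductor is $2x$.

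In both cases, the vanishing for $\chi_K$ and for $\chi_K\chi_{F'}$ reads $1\pm b_KT+qT^2=0$. Thus $b_K=0$ and $1+qT^2=0$. The vanishing for $\chi_{F'}$ now gives $h=q+1$, so $q$ is even. Let $\psi(a)=(-1)^{\tr a}$, where $\tr$ is the trace from $\FF_q$ to $\FF_2$. Then $\chi_{K_c}(z)=\psi(cu(z))$ for the rational points $z\neq x$, and
\[ q\cdot\#\{z\in X(\FF_q)\mid u(z)=0\} \ = \ \sum_{c\in\FF_q}\,\sum_{z\neq x}\psi(cu(z)) \ = \ (h-1)+\sum_{c\neq0}b_{K_c} \ = \ q. \]
So $Z$ contains exactly one rational point. This is impossible for a reduced divisor of degree $2$.
\end{proof}

\begin{thm}\label{toroidal}
Let $F$ be any elliptic function field and let $s+1/2$ be a zero of $\zeta_F$. Then $\cA_\tor=\CC\,E(\blanc,\abs^s)$, and this space has dimension $1$.
\end{thm}

\begin{proof}
By (E1) and Proposition \ref{no_cusp}, it suffices to intersect $\cA_\tor$ with each $\cA(\chi)$. If $\omega^2=1$, then $\omega\circ\det$ is identically $1$ on the torus of the field $K$ with $\chi_K=\omega$, or on every torus if $\omega=1$. So it is not toroidal, and the spaces in (E2) do not contribute.

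Let $\chi$ be as in (E3). If $\chi$ is non-trivial on $\Cl^0X$, then both $L$-series for $K=F'$ equal $1$, and $\cA(\chi)$ does not contribute. Otherwise $\chi=\abs^r$ for some $r\in\CC$. By Lemma \ref{nonvanishing}, $\cA_\tor\cap\cA(\chi)$ is then spanned by those $E^{(n)}(\blanc,\chi)$ for which $n$ is less than the order of $\zeta_F$ at $r+1/2$. The two zeros of the numerator of $\zeta_F$ correspond to $\abs^s$ and $\abs^{-s}$, which define the same space $\cA(\chi)$. Either they are simple, or they coincide and $\chi^2=1$. In both cases, the intersection is the line spanned by $E(\blanc,\abs^s)$.
\end{proof}

\begin{rem}
The definition of $\cA_\tor$ in \cite{Lor-ell} includes one more condition, which comes from the split torus. It is satisfied by $E(\blanc,\abs^s)$ whenever $\zeta_F(s+1/2)=0$ (\cite[Cor.\ 5.6]{Lor-tor}). So Theorem \ref{toroidal} holds for either definition, and the $2$-dimensional alternative in \cite[Thm.\ 7.12]{Lor-ell} does not occur.
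\end{rem}

\end{document}
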